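\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\bR}{\mathbf R}
\newcommand{\bC}{\mathbf C}
\newcommand{\ve}{\varepsilon}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\kb}[2]{\lvert{#1}\rangle\langle{#2}\rvert}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
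\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the exponential decay law\\
for a vanishing Fermi Golden Rule constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cornean, Jensen and Nenciu proved that if the Fermi Golden Rule constant of a
simple embedded eigenvalue is zero, then the eigenvector corrected to first
order in the coupling $\ve$ decays exponentially, up to an error of order
$\ve^4$ uniformly in time. A short, self-contained proof of their full theorem
is given. The survival amplitude at time $t$ is estimated by one absolutely
convergent integral of the squared resolvent along the line $\im z=1/t$. The
same proof gives the error $\ve^{2N+2}$ when the Rayleigh-Schr\"odinger
expansion exists to order $N$ and the spectral representation is smooth enough.
\end{abstract}

\section{Introduction}\label{section1}

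This paper is about the time evolution of a bound state after a small
perturbation has coupled it to a continuum. Let $H$ be a self-adjoint operator
with a simple eigenvalue inside its continuous spectrum, let $\Psi_0$ be a
normalized eigenvector, and let $H_\ve=H+\ve W$. One looks for a unit vector
$\Psi_\ve$ close to $\Psi_0$, and a number $E_\ve$ with $\im E_\ve\le0$, which
make the error
\begin{equation}\label{err}
\sup_{t\ge0}\bigl|\ip{\Psi_\ve}{e^{-itH_\ve}\Psi_\ve}-e^{-itE_\ve}\bigr|
\end{equation}
small.

Most of the literature concerns the choice $\Psi_\ve=\Psi_0$. In that case
$\im E_\ve=-\ve^2\Gamma_{FGR}$ to leading order, where $\Gamma_{FGR}$ is the
Fermi Golden Rule (FGR) constant. For dilation analytic Hamiltonians, Hunziker
\cite{Hu} showed that \eqref{err} is $\cO(\ve^2)$. Decay laws which ask only for
smoothness of the resolvent, or for local decay, were obtained in
\cite{Or,SW,MS,CS,CGH,JN}, among others. The one closest to our subject is due
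to Jensen and Nenciu \cite{JN}. It gives the error $\cO(\ve^2)$ when the reduced
resolvent has a H\"older continuous derivative, and it needs no lower bound on
the decay rate. Bourget, Cort\'es, del R\'{\i}o and Fern\'andez \cite{BCRF}
later analyzed the Fourier transforms of Lorentz-like functions under the same
type of smoothness. A recent result for densely spaced discrete spectrum is in
\cite{AP}.

To reduce the error one corrects the initial state. For isolated eigenvalues
which become resonances under a singular, dilation analytic perturbation,
Hunziker \cite{Hu} obtained the error $\cO(\ve^{2N+2})$ from the
Rayleigh-Schr\"odinger (R-S) series truncated at order $N$. Cornean, Jensen and
Nenciu \cite[Theorem~2.15]{CJN} proved the case $N=1$ for embedded eigenvalues
with $\Gamma_{FGR}=0$, without analyticity. Their proof is the only one known to
us, and it has two substantial parts. In the first, $H_\ve$ is conjugated by a
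Sz.-Nagy unitary, and the result is expanded and factored through a $4\times4$
operator matrix. This gives the smoothness of the Feshbach function. In the
second, the spectral density is compared with a Lorentzian on an interval
adapted to the width of the resonance. The difference is expanded, an
oscillatory term is treated separately, and the complement of the interval is
controlled by a normalization argument from \cite{Hu}.

We prove the same theorem, with the same hypotheses, initial state and resonance
position, and replace both parts. For the first, we note that the state is a
linear combination of two fixed vectors. Its residual is then computed in one
line, and one Neumann series gives the smoothness. For the second, we prove a
pointwise bound on the expectation of the \emph{squared} resolvent and integrate
it along the line $\im z=1/t$. No oscillation is used in this estimate, and the
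width of the resonance plays no role in it.

Several ingredients are borrowed. The Feshbach reduction, the factorization of
the perturbation, the definition of the resonance position and the division
formula \eqref{div} are as in \cite{JN,CJN}. Removing an embedded eigenvalue by
adding a multiple of its projection is a device used by Agmon, Herbst and
Skibsted \cite{AHS}. Bounding a function at time $t$ through the derivative of
its Laplace transform, at distance $1/t$ from the boundary, is a known technique
for evolution equations; see Pr\"uss \cite{Pr} and \cite[Section~2.5]{ABHN}.
What makes that technique applicable here is the bound \eqref{point} below.

The paper is arranged as follows. Section~\ref{section2} states the theorem and
deduces it from three lemmas, which are proved in Section~\ref{section3}.
Section~\ref{section4} applies two of these lemmas to the R-S expansion of
arbitrary order, a problem left open in \cite{CJN}. The Appendix proves the
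classical fact about Cauchy integrals that we need.

\section{The results and outline of proofs}\label{section2}

We always take $\ve>0$ small. The notation $X\lesssim X'$ means $X\le CX'$ with
a constant that does not depend on $\ve$, on time, or on the spectral parameter.
Inner products are linear in the second argument. For $b>0$ put
\[
J_b=(-b,b),\qquad D_b=\{x+i\eta\,:\,x\in J_b,\ 0<\eta<1\}.
\]
We fix $\theta\in(0,1)$. For a Banach space $B$, we let $C^{n,\theta}(J_b;B)$ be
the usual Banach space of functions whose derivatives of order $0,\dots,n$ are
bounded and whose $n$-th derivative is uniformly $\theta$-H\"older continuous.
The space $C^{n,\theta}(D_b;B)$ consists of the holomorphic functions on $D_b$
with these properties.

Let $H$ be self-adjoint in $\cH$, with spectral measure $P(\cdot)$ and with
$\ker H=\bC\Psi_0$, $\norm{\Psi_0}=1$. Set $P_0=\kb{\Psi_0}{\Psi_0}$ and
$Q_0=1-P_0$. The following assumptions are all part of the hypotheses of
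\cite[Theorem~2.15]{CJN}.

\begin{assumption}\label{Aac}
For some $a>0$ and some Hilbert space $\sfh$ there is a unitary map
$\tG\colon(P(J_a)-P_0)\cH\to L^2(J_a,\sfh)$ which turns $H$ into multiplication
by the variable $\lambda$. We extend $\tG$ by zero on the orthogonal complement.
\end{assumption}

\begin{assumption}\label{Afact}
$H_\ve=H+\ve W$ with $W=A^*DA$, where $\cK$ is a Hilbert space,
$A\in\cB(\cH,\cK)$, and $D$ is a self-adjoint involution on $\cK$.
\end{assumption}

\begin{assumption}\label{Asm}
There is $\Gamma_A\in C^{2,\theta}(J_a;\cB(\cK,\sfh))$ such that
$(\tG A^*k)(\lambda)=\Gamma_A(\lambda)k$ for all $k\in\cK$.
\end{assumption}

In \cite{CJN} the operator $\Gamma_A(\lambda)$ is written $\Gamma(\lambda)A^*$.
The function $h:=\tG W\Psi_0=\Gamma_A(\cdot)DA\Psi_0$ belongs to
$C^{2,\theta}(J_a;\sfh)$, and $\Gamma_{FGR}=\pi\norm{h(0)}^2$.

\begin{assumption}\label{Afgr}
The FGR constant vanishes, that is, $h(0)=0$.
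\end{assumption}

Under these assumptions the function
\begin{equation}\label{div}
\frac{h(\lambda)}{\lambda}=\int_0^1h'(s\lambda)\,ds
\end{equation}
is in $C^{1,\theta}(J_a;\sfh)$, and in particular it is square integrable. Hence
$W\Psi_0$ lies in the domain of the reduced resolvent $S=Q_0H^{-1}Q_0$. The
first R-S coefficients $\Psi_1:=-SW\Psi_0\in\cD(H)$ and
$\beta_1:=\ip{\Psi_0}{W\Psi_0}$ satisfy
\begin{equation}\label{Psi1}
\Psi_1\perp\Psi_0,\qquad H\Psi_1=-(W-\beta_1)\Psi_0,\qquad
\tG\Psi_1\in C^{1,\theta}(J_a;\sfh).
\end{equation}
The initial state of \cite{CJN} is $\Psi^1_\ve:=U_\ve\Psi_0$, where
\begin{align}
T_\ve&=P_0+\ve\bigl(\kb{\Psi_1}{\Psi_0}+\kb{\Psi_0}{\Psi_1}\bigr),\notag\\
P_\ve&=T_\ve+(T_\ve-\tfrac12)\bigl[(1+4(T_\ve^2-T_\ve))^{-1/2}-1\bigr],
\label{Pve}\\
U_\ve&=\bigl(1-(P_\ve-P_0)^2\bigr)^{-1/2}
\bigl(P_\ve P_0+(1-P_\ve)(1-P_0)\bigr).\notag
\end{align}

We need to keep track of both the size of a vector and the smoothness of its
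spectral representation. Suppose that $\Psi_1,\dots,\Psi_N$ are vectors with
$\tG\Psi_n\in C^{1,\theta}(J_a;\sfh)$. For the main theorem $N=1$, and $\Psi_1$
is the vector in \eqref{Psi1}. On $\cL=\cK\oplus\bC^{N+1}$ define
\begin{equation}\label{Y}
Y\colon\cL\to\cH,\qquad Y(k,c_0,\dots,c_N)=A^*k+\sum_{n=0}^Nc_n\Psi_n.
\end{equation}
We write $f_\ve=\cO_Y(\ve^\nu)$ if $f_\ve=Yw_\ve$ for some $w_\ve\in\cL$ with
$\norm{w_\ve}\lesssim\ve^\nu$. Note that all $\Psi_n$ and $W\Psi_n$ lie in the
range of $Y$. A family of unit vectors $u_\ve\in\cD(H)$ will be called a
\emph{quasimode of order} $\nu\ge1$ if
\begin{equation}\label{quasi}
u_\ve=\Psi_0+\cO_Y(\ve),\qquad (H_\ve-\beta(\ve))u_\ve=\cO_Y(\ve^\nu)
\end{equation}
for some numbers $\beta(\ve)=\cO(\ve)$.

\begin{lemma}\label{state}
Under Assumptions~\ref{Aac}--\ref{Afgr} there is $\delta=\ve+\cO(\ve^3)$ such
that
\begin{equation}\label{explicit}
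\Psi^1_\ve=\frac{\Psi_0+\delta\Psi_1}{\norm{\Psi_0+\delta\Psi_1}},
\end{equation}
and $P_\ve=\kb{\Psi^1_\ve}{\Psi^1_\ve}$. The family $\Psi^1_\ve$ is a quasimode
of order $2$.
\end{lemma}

Next we recall the Feshbach formula. Given a self-adjoint operator $L$ and a
unit vector $u\in\cD(L)$, put
\[
m=\ip{u}{Lu},\qquad Q=1-\kb{u}{u},\qquad r=(L-m)u=QLu.
\]
With respect to $\cH=\bC u\oplus Q\cH$ we have
\begin{equation}\label{block}
L-\kb{r}{u}-\kb{u}{r}=m\oplus QLQ,
\end{equation}
so $QLQ$ is self-adjoint in $Q\cH$. For $\im z>0$, the self-energy and the
Feshbach function of the pair $(L,u)$ are
\begin{equation}\label{F}
\Sigma(z)=\ip{r}{(QLQ-z)^{-1}r},\qquad F(z)=m-z-\Sigma(z).
\end{equation}
By \eqref{block}, $L-z$ maps $u-(QLQ-z)^{-1}r$ to $F(z)u$. Therefore
\begin{equation}\label{Fesh}
\ip{u}{(L-z)^{-1}u}=\frac1{F(z)}.
\end{equation}

The second lemma says that a quasimode has a small and smooth self-energy.

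\begin{lemma}\label{smooth}
Suppose Assumptions~\ref{Aac}--\ref{Asm} hold, and let $u_\ve$ be a quasimode of
order $\nu$. Then the quantities $m_\ve$, $r_\ve$, $\Sigma_\ve$ of the pair
$(H_\ve,u_\ve)$ satisfy
\[
\abs{m_\ve}\lesssim\ve,\qquad
\norm{r_\ve}^2+\norm{\Sigma_\ve}_{C^{1,\theta}(D_{a/2};\bC)}\lesssim\ve^{2\nu}.
\]
\end{lemma}

Let $F^1(\cdot,\ve)$ be the Feshbach function of $(H_\ve,\Psi^1_\ve)$. It is the
function denoted by the same symbol in \cite{CJN}. Here is the main theorem.

\begin{theorem}[Cornean, Jensen and Nenciu]\label{main}
Let Assumptions~\ref{Aac}--\ref{Afgr} hold and let $\ve$ be small enough. Then
$F^1(\cdot,\ve)\in C^{1,\theta}(D_{a/2};\bC)$, and its boundary value
$F^1(x,\ve)=\lim_{\eta\searrow0}F^1(x+i\eta,\ve)$ exists and belongs to
$C^{1,\theta}(J_{a/2};\bC)$. Both norms are bounded uniformly in $\ve$. The
function $\re F^1(\cdot,\ve)$ has exactly one zero $x^1(\ve)$ in $J_{a/2}$, and
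$\abs{x^1(\ve)}\lesssim\ve$. The number
\[
E^1_\ve:=x^1(\ve)+i\im F^1(x^1(\ve),\ve)
\]
satisfies $0\le-\im E^1_\ve\lesssim\ve^4$ and
\begin{equation}\label{law}
\sup_{t\ge0}\bigl|\ip{\Psi^1_\ve}{e^{-itH_\ve}\Psi^1_\ve}
-e^{-itE^1_\ve}\bigr|\lesssim\ve^4.
\end{equation}
\end{theorem}

The passage from the self-energy to the dynamics is made by the third lemma,
which holds for any pair $(L,u)$ as above.

\begin{lemma}\label{decay}
Let $b>0$ and $0<\gamma\le\min\{1/2,b/4\}$. Suppose that
\[
\abs{m}\le b/4,\qquad\norm{r}^2\le\gamma,\qquad
\abs{\Sigma}\le\gamma\ \text{ and }\ \abs{\Sigma'}\le\gamma\ \text{ on }D_b.
\]
\begin{itemize}
\item[\rm(a)] $F$ extends continuously to $\overline{D_b}$, and $\re F$ has
exactly one zero $x_0$ in $J_b$. The number $E:=x_0+i\im F(x_0)$ satisfies
$\im E\le0$ and $\abs{E-m}\le\gamma$.
\item[\rm(b)] With a constant $C_b$ depending only on $b$,
\[
\sup_{t\ge0}\bigl|\ip{u}{e^{-itL}u}-e^{-itE}\bigr|\le C_b\,\gamma.
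\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{state} and~\ref{smooth} we have
$F^1(z,\ve)=m_\ve-z-\Sigma_\ve(z)$, where $\abs{m_\ve}\lesssim\ve$ and
\[
\norm{r_\ve}^2+\norm{\Sigma_\ve}_{C^{1,\theta}(D_{a/2};\bC)}\le C\ve^4.
\]
This gives the smoothness on $D_{a/2}$. In particular $F^1$ and its derivative
are uniformly continuous there. They therefore converge uniformly as
$\eta\searrow0$, and the $C^{1,\theta}$ bound passes to the boundary value. The
other assertions follow from Lemma~\ref{decay} with $b=a/2$ and $\gamma=C\ve^4$,
because $m_\ve$ is real and $\abs{E^1_\ve-m_\ve}\le\gamma$.
\end{proof}

\begin{remark}
\leavevmode
\begin{itemize}
\item[(i)] The corresponding abstract estimate in \cite[Lemma~2.16]{CJN}
requires $\Sigma'$ to be Dini continuous. Lemma~\ref{decay} requires only a
bound on $\Sigma'$.
\item[(ii)] This also weakens the hypothesis of the decay law for $\Psi_0$ in
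\cite[Theorem~2.6]{CJN}. Let $G_0(z)=AQ_0(H-z)^{-1}Q_0A^*$. By the resolvent
equation, the self-energy of $(H_\ve,\Psi_0)$ is
\[
\ve^2\ip{DA\Psi_0}{(1+\ve G_0(z)D)^{-1}G_0(z)DA\Psi_0}.
\]
Thus Lemma~\ref{decay} gives the error $\cO(\ve^2)$ as soon as $G_0$ and $G_0'$
are bounded on $D_a$.
\end{itemize}
\end{remark}

Degenerate eigenvalues and singular perturbations lie outside
Theorem~\ref{main}, and we do not address them. The question of higher orders is
taken up in Section~\ref{section4}.

\section{Proofs}\label{section3}

\subsection{Proof of Lemma~\ref{state}}

Let $\delta$ be the positive solution of
$\delta(1+\ve\delta\norm{\Psi_1}^2)=\ve$. Then $\delta\le\ve$ and
$\ve-\delta\le\ve^3\norm{\Psi_1}^2$. With $\tau=1+\ve\delta\norm{\Psi_1}^2\ge1$
we have
\[
T_\ve(\Psi_0+\delta\Psi_1)=\tau\Psi_0+\ve\Psi_1=\tau(\Psi_0+\delta\Psi_1).
\]
The self-adjoint operator $T_\ve$ has trace $1$ and rank at most $2$, so it is
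nonpositive on the orthogonal complement of this eigenvector. Since
$1+4(T_\ve^2-T_\ve)=(2T_\ve-1)^2$, formula \eqref{Pve} reads
$P_\ve=\frac12(1+\sgn(2T_\ve-1))$. Hence $P_\ve$ is the orthogonal projection
onto $\bC(\Psi_0+\delta\Psi_1)$. Moreover,
\[
\bigl(1-(P_\ve-P_0)^2\bigr)P_\ve=P_\ve P_0P_\ve=\norm{P_\ve\Psi_0}^2P_\ve,
\]
so $U_\ve\Psi_0=P_\ve\Psi_0/\norm{P_\ve\Psi_0}$. This proves \eqref{explicit},
and with it $\Psi^1_\ve=\Psi_0+\cO_Y(\ve)$. Finally, \eqref{Psi1} gives
\[
(H_\ve-\ve\beta_1)(\Psi_0+\delta\Psi_1)
=(W-\beta_1)\bigl((\ve-\delta)\Psi_0+\ve\delta\Psi_1\bigr)=\cO_Y(\ve^2).
\]
Dividing by $\norm{\Psi_0+\delta\Psi_1}\ge1$ we obtain \eqref{quasi} with
$\nu=2$. \qed

\subsection{Proof of Lemma~\ref{smooth}}

Take the inner product of the second relation in \eqref{quasi} with $u_\ve$.
This gives $m_\ve-\beta(\ve)=\cO(\ve^\nu)$. Hence $\abs{m_\ve}\lesssim\ve$ and
\[
r_\ve=(H_\ve-\beta(\ve))u_\ve-(m_\ve-\beta(\ve))u_\ve=\cO_Y(\ve^\nu).
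\]
We may therefore write $\Psi_0=Yv_0$, $u_\ve=Yv_\ve$ and $r_\ve=Yw_\ve$, with
$\norm{v_\ve-v_0}\lesssim\ve$ and $\norm{w_\ve}\lesssim\ve^\nu$.

Consider the self-adjoint operators
\[
K_0=H+aP_0,\qquad
K_\ve=H_\ve-\kb{r_\ve}{u_\ve}-\kb{u_\ve}{r_\ve}+a\kb{u_\ve}{u_\ve}.
\]
Their difference is $K_\ve-K_0=YV_\ve Y^*$, where
\[
V_\ve=\ve(D\oplus0)-\kb{w_\ve}{v_\ve}-\kb{v_\ve}{w_\ve}
+a\bigl(\kb{v_\ve}{v_\ve}-\kb{v_0}{v_0}\bigr),\qquad\norm{V_\ve}\lesssim\ve.
\]
Put $G(z)=Y^*(K_0-z)^{-1}Y$ and $G_\ve(z)=Y^*(K_\ve-z)^{-1}Y$. By \eqref{block},
$K_\ve=(m_\ve+a)\oplus QH_\ve Q$ with $Q=1-\kb{u_\ve}{u_\ve}$, and $r_\ve$ lies
in the second summand. This and the resolvent equation give
\begin{equation}\label{res}
\Sigma_\ve(z)=\ip{w_\ve}{G_\ve(z)w_\ve},\qquad
\bigl(1+G(z)V_\ve\bigr)G_\ve(z)=G(z).
\end{equation}

We claim that $G\in C^{1,\theta}(D_{a/2};\cB(\cL))$. By \eqref{Y},
Assumption~\ref{Asm} and $\tG\Psi_0=0$, we have $(\tG Yw)(\lambda)=M(\lambda)w$
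with $M\in C^{1,\theta}(J_a;\cB(\cL,\sfh))$. The spectral subspace of $K_0$ for
$J_a$ is $(P(J_a)-P_0)\cH$, and $K_0=H$ on it. Choose
$\chi\in C_0^\infty(J_a)$ equal to $1$ on $J_{3a/4}$. Then
\[
G(z)=\int_{J_a}\frac{\chi(\lambda)M(\lambda)^*M(\lambda)}{\lambda-z}\,d\lambda
+Y^*\bigl(1-\chi(K_0)\bigr)(K_0-z)^{-1}Y.
\]
The first term is of class $C^{1,\theta}$ on $D_{a/2}$ by
Proposition~\ref{cauchy}. The second term and each of its derivatives are
bounded there, by the spectral theorem. The claim follows.

By the Leibniz rule, $C^{1,\theta}(D_{a/2};\cB(\cL))$ is a Banach algebra, up to
an equivalent norm. In this algebra $GV_\ve$ has norm $\cO(\ve)$, so
$G_\ve=\sum_{j\ge0}(-GV_\ve)^jG$ is bounded in it uniformly for small $\ve$. The
first formula in \eqref{res} now shows that the $C^{1,\theta}$ norm of
$\Sigma_\ve$ is $\cO(\norm{w_\ve}^2)=\cO(\ve^{2\nu})$. \qed

\subsection{Proof of Lemma~\ref{decay}}

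In this proof all implicit constants depend only on $b$.

(a) For $\im z\ge1$, \eqref{F} gives $\abs{\Sigma'(z)}\le\norm{r}^2\le\gamma$.
Thus $\abs{\Sigma'}\le\gamma$ on the whole half-strip $\abs{\re z}<b$,
$\im z>0$, and $\Sigma$ extends to its closure with Lipschitz constant $\gamma$.
The map $x\mapsto m-\re\Sigma(x)$ is a contraction from $[-b,b]$ into
$[-b/2,b/2]$. Its unique fixed point is the unique zero $x_0$ of $\re F$, and
\begin{equation}\label{E}
E=m-\Sigma(x_0).
\end{equation}
Hence $\abs{E-m}\le\gamma$. Also $\im E\le0$, because $\im\Sigma\ge0$ by
\eqref{F}.

(b) Let $\mu$ be the spectral measure of $L$ in the state $u$. It is a
probability measure with mean $m$ and variance $\norm{r}^2$, so
\begin{equation}\label{mom}
\Bigl|\int(\lambda-E)\,d\mu(\lambda)\Bigr|\le\gamma,\qquad
\int\abs{\lambda-E}^2d\mu(\lambda)=\norm{r}^2+\abs{m-E}^2\le2\gamma.
\end{equation}
Define
\[
\Phi(z)=\int\frac{d\mu(\lambda)}{(\lambda-z)^2}-\frac1{(E-z)^2}.
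\]
We claim that for every $z$ with $\im z>0$,
\begin{equation}\label{point}
\abs{\Phi(z)}\lesssim\frac{\gamma}{\abs{E-z}^2}
+\int\frac{\abs{\lambda-E}^2}{\abs{\lambda-z}^2}\,d\mu(\lambda).
\end{equation}

Suppose first that $\abs{\re z}<b$. Since $\re E=x_0$ and $\im E\le0$, we have
$\abs{z-x_0}\le\abs{E-z}$. By \eqref{E},
\[
\abs{F(z)-(E-z)}=\abs{\Sigma(z)-\Sigma(x_0)}\le\gamma\abs{E-z}.
\]
In other words $F(z)=(E-z)(1+\xi)$ with $\abs{\xi}\le\gamma\le1/2$.
Differentiating \eqref{Fesh} gives
$\int(\lambda-z)^{-2}d\mu(\lambda)=(1+\Sigma'(z))/F(z)^2$. Therefore
\[
\abs{\Phi(z)}=\frac1{\abs{E-z}^2}\,
\Bigl|\frac{1+\Sigma'(z)}{(1+\xi)^2}-1\Bigr|\le\frac{14\gamma}{\abs{E-z}^2}.
\]

Suppose next that $\abs{\re z}\ge b$. Put $p=E-z$ and $q=\lambda-z$, so that
$\abs{p}\ge b/2$ and $q-p=\lambda-E$. Integrate the identity
\[
\frac1{q^2}-\frac1{p^2}=-\frac{2(\lambda-E)}{p^3}
+\frac{(\lambda-E)^2}{p^2}\Bigl(\frac1{q^2}+\frac2{pq}\Bigr)
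\]
with respect to $\mu$. Using \eqref{mom} and
$2\abs{pq}^{-1}\le\abs{p}^{-2}+\abs{q}^{-2}$, we get
\[
\abs{\Phi(z)}\le\frac{2\gamma}{\abs{p}^3}+\frac{2\gamma}{\abs{p}^4}
+\frac2{\abs{p}^2}\int\frac{\abs{\lambda-E}^2}{\abs{\lambda-z}^2}\,d\mu(\lambda).
\]
Since $\abs{p}\ge b/2$, this completes the proof of \eqref{point}.

There is nothing to prove at $t=0$. Fix $t>0$ and let $z=x+i/t$, $x\in\bR$. For
every $\zeta$ with $\im\zeta\le0$,
\begin{equation}\label{line}
\int_\bR\frac{e^{-itz}}{(\zeta-z)^2}\,dx=-2\pi t\,e^{-it\zeta},\qquad
\int_\bR\frac{dx}{\abs{\zeta-z}^2}=\frac{\pi}{t^{-1}-\im\zeta}\le\pi t.
\end{equation}
The first formula follows by closing the contour downwards. Apply it with
$\zeta=\lambda$ and with $\zeta=E$. The second formula justifies the use of
Fubini's theorem, and we find
\[
\ip{u}{e^{-itL}u}-e^{-itE}=-\frac1{2\pi t}\int_\bR e^{-itz}\,\Phi(z)\,dx.
\]
On the line of integration $\abs{e^{-itz}}=e$. Hence \eqref{point}, the second
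formula in \eqref{line}, and \eqref{mom} give
\[
\bigl|\ip{u}{e^{-itL}u}-e^{-itE}\bigr|
\lesssim\gamma+\int\abs{\lambda-E}^2d\mu(\lambda)\le3\gamma,
\]
as asserted. \qed

\section{Application to expansions of higher order}\label{section4}

It is conjectured in the introduction of \cite{CJN} that, given enough
smoothness, an R-S expansion of higher order yields a smaller error. That paper
also explains why its computations are hard to continue beyond the first order.
Lemmas~\ref{smooth} and~\ref{decay} apply at every order without change.

\begin{theorem}\label{higher}
Let $N\ge1$, and let Assumptions~\ref{Aac}--\ref{Asm} hold with
$\Gamma_A\in C^{N+1,\theta}(J_a;\cB(\cK,\sfh))$. Suppose that vectors
$\Psi_1,\dots,\Psi_N\in\cD(H)$ and numbers $\beta_1,\dots,\beta_N$ solve the R-S
equations
\begin{equation}\label{RS}
H\Psi_n+W\Psi_{n-1}=\sum_{j=1}^n\beta_j\Psi_{n-j},\qquad1\le n\le N.
\end{equation}
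Let $u_\ve$ be the normalization of $\sum_{n=0}^N\ve^n\Psi_n$. Then the
conclusions of Theorem~\ref{main} hold for $u_\ve$ and its Feshbach function,
with $\ve^{2N+2}$ in place of $\ve^4$.
\end{theorem}

\begin{proof}
We show by induction that $\tG\Psi_n\in C^{N+1-n,\theta}(J_a;\sfh)$ for
$0\le n\le N$, starting from $\tG\Psi_0=0$. For $n\ge1$, \eqref{RS} gives
$\lambda(\tG\Psi_n)(\lambda)=h_n(\lambda)$ almost everywhere, where
\[
h_n=\sum_{j=1}^n\beta_j\tG\Psi_{n-j}-\Gamma_A(\cdot)DA\Psi_{n-1}
\in C^{N+2-n,\theta}(J_a;\sfh).
\]
Since $h_n(\lambda)/\lambda$ is square integrable, $h_n(0)=0$. Formula
\eqref{div}, applied to $h_n$, completes the induction.

We may thus form the operator $Y$ in \eqref{Y}. With
$\beta(\ve)=\sum_{j=1}^N\ve^j\beta_j$, the equations \eqref{RS} give
\[
(H_\ve-\beta(\ve))\sum_{n=0}^N\ve^n\Psi_n
=\ve^{N+1}W\Psi_N-\sum_{\substack{1\le j,n\le N\\ j+n>N}}\ve^{j+n}\beta_j\Psi_n
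=\cO_Y(\ve^{N+1}).
\]
The normalizing factor is $1+\cO(\ve)$, so $u_\ve$ is a quasimode of order
$N+1$. Now apply Lemmas~\ref{smooth} and~\ref{decay} as in the proof of
Theorem~\ref{main}, with $\gamma=C\ve^{2N+2}$.
\end{proof}

\appendix
\section{H\"older continuity of Cauchy integrals}\label{appendix1}

The next statement is a form of the Plemelj-Privalov theorem. We include the
classical proof by the method of Hardy and Littlewood; see
\cite[Chapter~5]{Du}.

\begin{proposition}\label{cauchy}
Let $B$ be a Banach space, and let $\rho\in C^{1,\theta}(\bR;B)$ have compact
support. Then $g(z)=\int_\bR\rho(\lambda)(\lambda-z)^{-1}d\lambda$ belongs to
$C^{1,\theta}(D_b;B)$ for every $b>0$.
\end{proposition}

\begin{proof}
Let $z=x+i\eta$ with $\eta>0$. Integrating by parts and using
$\int_\bR(\lambda-z)^{-2}d\lambda=0$, we get
\[
\norm{g''(z)}
=\Bigl\|\int_\bR\frac{\rho'(\lambda)-\rho'(x)}{(\lambda-z)^2}\,d\lambda\Bigr\|
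\lesssim\int_\bR\frac{\abs{s}^\theta\,ds}{s^2+\eta^2}\lesssim\eta^{\theta-1}.
\]
Let $z_1\ne z_2$ be in the upper half-plane and put $\ell=\abs{z_1-z_2}$.
Integration of $g''$ along the polygonal path with vertices $z_1$, $z_1+i\ell$,
$z_2+i\ell$, $z_2$ gives
\[
\norm{g'(z_1)-g'(z_2)}\lesssim2\int_0^\ell s^{\theta-1}ds+\ell\cdot\ell^{\theta-1}
\lesssim\ell^\theta.
\]
Thus $g'$ is uniformly $\theta$-H\"older continuous. Since $D_b$ is bounded and
convex, it follows that $g'$ and $g$ are bounded on it.
\end{proof}

\end{document}
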